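# Gauge-invariant colour-octet amplitudes and velocity counting in exclusive $P$-wave quarkonium decays

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Fock state $|Q\bar Qg\rangle$ contributes to $\chi_{QJ}\to\pi\pi$ at the same power of the heavy-quark mass $m$ as the valence state. Its amplitude has so far been obtained only in a model, with a fitted normalization and approximate gauge invariance. We derive the leading-power kernels for absorption of the constituent gluon in closed, gauge-invariant form. For $\Lambda_{\rm QCD}\ll mv^2$, where $v$ is the heavy-quark velocity, we then calculate the leading octet contribution to both independent decay amplitudes without a free parameter. For transverse heavy-quark spin it is of relative order $v^2\ln v$, and it comes from conversion of the gluon into a soft quark pair. For longitudinal spin it is of relative order $\alpha_sv^2\ln^2v$ and carries a strong phase. The octet contribution is therefore velocity-suppressed. It is nevertheless required, because the colour-singlet formula diverges at two loops.

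## 1 Introduction

At leading twist, the decays $\chi_{QJ}\to\pi\pi$ ($J=0,2$) are described by a hard kernel, two pion distribution amplitudes and the derivative $R'(0)$ of the quarkonium wave function [1, 2]. This description retains only the first term of the Fock expansion

$$
|\chi_{QJ}\rangle=O(1)\,|Q\bar Q_1(^3P_J)\rangle+O(v)\,|Q\bar Q_8(^3S_1)\,g\rangle+\dots \tag{1.1}
$$

In inclusive decays the two terms are equally important [3].

Bolz, Kroll and Schuler [4, 5] argued that the same holds for $\chi_{cJ}\to\pi\pi$, with no suppression by $1/m$ or by $v$. They gave the gluon a fixed fraction $z$ of the quarkonium momentum, attached it to the hard process in all possible ways, and fitted an octet decay constant $f^{(8)}$ to the data. Their amplitude is gauge invariant through order $z^2$. It needs transverse momenta in the pions to regulate a singular propagator. The fitted octet amplitude exceeds the singlet one, and the mechanism has been reviewed in [6].

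Later work has treated octet contributions in effective field theory, for other processes. Beneke and Vernazza [7] showed, for Coulombic quarkonium, that they cancel the infrared divergences of $B\to\chi_{cJ}K$. Kivel [8] did the same for the helicity-suppressed amplitudes of $\chi_{cJ}\to K^*K$, and identified the end-point region in which the annihilating pair is an octet. In both cases the octet term is unsuppressed in $v$. For $\chi_{cJ}\to V\gamma$, a possible suppression by $v^2$ was discussed in [9]. We know of no corresponding calculation for the leading-twist decay into two mesons.

In this paper we carry out that calculation. There are three main results.

1. The absorption graphs sum to two rational kernels, (4.5) and (4.6). These multiply gauge-invariant operators of the same dimension as the singlet operator, which confirms the $1/m$ counting of [4, 5].
2. For longitudinal heavy-quark spin, the absorption amplitude (5.4) is finite without transverse momenta in the pions.
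3. For weakly coupled quarkonium, the leading octet contributions to the transverse and longitudinal amplitudes are given by (6.6) and (6.10). Both are suppressed by $v^2$, contrary to the velocity counting of [5]. The larger one comes from a graph that is not included in [4, 5].

We use the soft-gluon expansion of Low, Burnett and Kroll [10, 11], potential NRQCD [12], and the expansion by regions [13]. The calculation is of fixed order and leading twist. The kernels require only that the gluon energy $\omega$ be small compared with $m$. Result 2 also requires $\omega\gg\Lambda_{\rm QCD}$, and result 3 requires $mv^2\gg\Lambda_{\rm QCD}$. Charmonium does not satisfy the last condition, and we do not claim to explain its measured widths.

Sections 2 and 3 fix the notation and recall the singlet amplitude. Section 4 gives the octet kernels and Sect. 5 their end-point behaviour. The velocity counting is derived in Sect. 6. Kaons and charmonium are discussed in Sect. 7, and Sect. 8 is a summary. The graph algebra and the integrals are in the Appendices.

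## 2 The pion distribution amplitude

The quarkonium is at rest and has mass $M=2m$. The $\pi^+$ has momentum $p_1$ along the 3-axis and the $\pi^-$ has momentum $p_2$, with $p_i^2=0$. Writing $\bar x=1-x$, we assign the momenta

$$
a=xp_1\ (u),\qquad b=\bar xp_1\ (\bar d),\qquad c=yp_2\ (\bar u),\qquad d=\bar yp_2\ (d). \tag{2.1}
$$

The two flavour pairs carry $k_1=a+c$ and $k_2=b+d$, so that

$$
k_1^2=xyM^2,\qquad k_2^2=\bar x\bar yM^2,\qquad 2k_1\cdot k_2=NM^2,\qquad N=x\bar y+\bar xy. \tag{2.2}
$$

Each pion is projected out with $f_\pi\,\phi(x)\,\not p\,\gamma_5/(4N_c)$. The resulting trace is a sum over two helicity configurations, which are parity images of each other.

The distribution amplitude is symmetric and normalized to one, and $\phi(x)=\phi'(0)x+O(x^2)$. We define

$$
\langle K\rangle=\int_0^1dx\,dy\,\phi(x)\phi(y)K(x,y),\qquad \rho=\frac1{N_c^2-1}. \tag{2.3}
$$

The asymptotic form $\phi=6x\bar x$ has $\phi'(0)=6$ and $\langle y^{-1}\rangle=3$.

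## 3 The colour-singlet contribution

The pair annihilates into two gluons with momenta $k_1$ and $k_2$. The light-quark trace selects their transverse polarizations. Let $p$ be the heavy-quark momentum and $\mathbf q$ its spatial part. To first order in $\mathbf q$, the heavy line gives

$$
\sum_{i=1,2}\bar v\left[\frac{\gamma^i(\not p-\not k_1+m)\gamma^i}{(p-k_1)^2-m^2}+(k_1\leftrightarrow k_2)\right]u
=-\frac4m\,\eta^\dagger\left[\frac{\mathbf q_\perp\cdot\boldsymbol\sigma_\perp}{N}+\frac{(x-y)^2}{N^2}\,q^3\sigma^3\right]\xi . \tag{3.1}
$$

Here the denominators equal $-2m^2[N\mp(x-y)q^3/m]$. We have also used $\bar v\gamma^0u=0$, $\bar v\gamma^3u=2m\,\eta^\dagger\sigma^3\xi$ and $\bar vu=-2\eta^\dagger\mathbf q\cdot\boldsymbol\sigma\,\xi$.

The decay amplitude thus has a part with transverse heavy-quark spin and a part with longitudinal spin. Up to a phase,

$$
M_J^{(1)}=\mathcal C\,(P_TI_T+P_LI_L),\qquad \mathcal C=\frac{\pi^2\alpha_s^2C_Ff_\pi^2}{N_c^2\,m^{7/2}}, \tag{3.2}
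$$

$$
I_T=\Big\langle\frac1{x\bar xy\bar y\,N}\Big\rangle,\qquad I_L=\Big\langle\frac{(x-y)^2}{x\bar xy\bar y\,N^2}\Big\rangle . \tag{3.3}
$$

The factors $P_T$ and $P_L$ are the transverse and longitudinal parts of $\langle0|\chi^\dagger\boldsymbol\sigma\cdot(-\tfrac i2\overleftrightarrow{\mathbf D})\psi|\chi_{QJ}\rangle$. With $|P|=\sqrt{3N_c/2\pi}\,|R'(0)|$,

$$
(P_T,P_L)=\frac P{\sqrt3}(2,1)\quad(J=0),\qquad (P_T,P_L)=\frac P{\sqrt6}(-2,2)\quad(J=2). \tag{3.4}
$$

The width is $|M_J|^2/[32\pi(2J+1)m]$. For the asymptotic distribution amplitude, $I_T=9\pi^2$ and $I_L=9\pi^2-72$. These values reproduce the collinear coefficients $a_0=19.60$ and $a_2=4.589$ of [4].

## 4 The colour-octet contribution

Consider a $^3S_1$ octet pair together with a real gluon of momentum $\ell$, energy $\omega\ll m$ and polarization $\epsilon$. The quark–gluon vertex is $ig\gamma^\mu T^A$. Graphs in which a heavy quark absorbs the gluon before the annihilation belong to the bound state. We sum all the others through order $\omega^0$, following [10, 11].

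Let $\Gamma$ be the amputated hard amplitude without this gluon, and let $T$ be the colour charge of the outgoing $u$ quark. Absorption on that quark gives

$$
-gT\,\frac{\bar u\not\epsilon\,(\not a-\not\ell)\,\Gamma(a-\ell)}{(a-\ell)^2}
=gT\left[\frac{p_1\cdot\epsilon}{p_1\cdot\ell}\,\bar u\,(1-\ell\cdot\partial_a)\Gamma-\frac{\bar u\not\epsilon\not\ell\,\Gamma}{2a\cdot\ell}\right]+O(\omega). \tag{4.1}
$$

On the hard internal lines the gluon acts as a constant potential. By gauge invariance, these attachments sum to the substitution $p_i\to p_i+gT_i\epsilon$ in $\Gamma$. The substitution in $\mathbf q$ completes the covariant derivative in $P_{T,L}$. The substitution in $a$ adds $gT\,\bar u\,\epsilon\cdot\partial_a\Gamma$ to (4.1). The sum for this leg is

$$
gT\left[\frac{p_1\cdot\epsilon}{p_1\cdot\ell}\,\bar u\Gamma+\bar u\,\mathcal A\cdot\partial_a\Gamma-\frac{\bar u\not\!\!\mathcal A\not\ell\,\Gamma}{2a\cdot\ell}\right],
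\qquad \mathcal A^\mu=\epsilon^\mu-\frac{p_1\cdot\epsilon}{p_1\cdot\ell}\,\ell^\mu . \tag{4.2}
$$

The first term is of order $1/\omega$ and is independent of $x$. The antiquark $b$ has the opposite colour charge in the singlet state, so this term cancels within each pion. The other two terms are invariant under $\epsilon\to\epsilon+\ell$.

Since $a\cdot\mathcal A=0$, the shift $a\to a+g\mathcal A$ preserves the mass shell. The last term of (4.2) is an infinitesimal Lorentz transformation $\delta\bar u$ of the spinor, and it obeys $\delta\bar u\not a=-g\bar u\not\!\!\mathcal A$. It therefore produces the spinor of the shifted momentum, up to a phase proportional to the helicity. That phase cancels between the two helicity configurations.

The absorption amplitude associated with the $\pi^+$ is consequently the first variation of the on-shell amplitude for $Q\bar Q_8\to u\bar u\,d\bar d$ under

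$$
a\to a+g\mathcal A,\qquad b\to b-g\mathcal A, \tag{4.3}
$$

with the colour matrix of the gluon inserted in the $\pi^+$ projector. The $\pi^-$ gives an equal contribution, by a rotation and a relabelling of flavours.

The variation is evaluated in Appendix A. Away from the end points the result is

$$
M_J^{(8)}=2\,\mathcal C\,\big[G_T\langle K_T\rangle+G_L\langle K_L\rangle\big], \tag{4.4}
$$

where

$$
K_L=-\left(\partial_x+\frac{1-2x}{2x\bar x}\right)\left\{\frac1{x\bar x}\left[(1+\rho)\frac{1-2x}{N}-\rho\,\frac{1-x-y}{y\bar y}\right]\right\}, \tag{4.5}
$$

$$
K_T=-\frac14\left\{(1+\rho)\frac{1-2x+N}{x^2\bar x\,y\,N}-\rho\left[\frac{1+y}{x^2y^2}-\frac1{x\bar x\bar y}\right]+(x\to\bar x,\ y\to\bar y)\right\}. \tag{4.6}
$$

The long-distance factors are the $|Q\bar Qg\rangle$ parts of the matrix elements

$$
G_T=\langle0|\chi^\dagger\,\boldsymbol\sigma_\perp\cdot g\boldsymbol{\mathcal A}_\perp\,\psi|\chi_{QJ}\rangle,\qquad
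G_L=\langle0|\chi^\dagger\sigma^3\,g\mathcal A^3\,\psi|\chi_{QJ}\rangle, \tag{4.7}
$$

$$
\mathcal A_\mu=\int_0^\infty dt\;G_{\mu\nu}(tp_1)\,p_1^\nu . \tag{4.8}
$$

An adjoint Wilson line connects the field strength to the origin. The one-gluon matrix element of (4.8) is the vector $\mathcal A$ of (4.2). A light-ray operator of this kind is known from the power corrections to $B\to D\pi$ [14].

The operators in (4.7) have mass dimension four, like the singlet operator. The octet term therefore carries no extra power of $1/m$. Rotational symmetry does not relate $G_T$ to $G_L$, because the light ray singles out an axis. In general, two long-distance factors replace the single constant $f^{(8)}$.

## 5 The end-point regions

For $x\to0$ at fixed $y$ the dependence on $\rho$ cancels:

$$
K_L\to\frac1{2x^2y},\qquad K_T\to-\frac{1+y}{4x^2y^2}. \tag{5.1}
$$

The convolutions diverge logarithmically. The reason is that the expansion (4.1) fails for $x\sim\omega/m$.

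We first treat this region for longitudinal spin. Set $M=1$ and define $z=2\ell\cdot p_2$ and $w=2\ell\cdot p_1$.

The $u$ quark is now soft. The hard process creates $\bar d$ along $p_1$, and $d$ and a gluon along $p_2$. That gluon splits into $\bar u$ and the soft $u$. Its propagator supplies a factor $1/x$, or $1/(x-z)$ if the constituent gluon is absorbed after the splitting. The graph $D_2$ of Appendix A has a second propagator of small virtuality, but for longitudinal spin its numerator cancels that propagator.

At leading power the constituent gluon couples eikonally to all energetic lines. The couplings to $\bar u$ and $d$ combine into

$$
-\frac1{2N_c}\,\frac{2p_2\cdot\epsilon}{z}\left(\frac1{x-z}-\frac1x\right).
$$

The coupling to the energetic gluon has the same form, with $N_c/2$ in place of $-1/(2N_c)$. Their sum is proportional to $C_F$, as are the couplings to the soft $u$ and to $\bar d$. The factor $1/x$ is therefore replaced by $-gS$, where

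$$
S=\frac{[a|\not\epsilon\,(\not a-\not\ell)|p_2]}{[a\,p_2]\,(a-\ell)^2\,(x-z)}+\frac{2p_2\cdot\epsilon}{x(x-z)}+\frac1x\,\frac{p_1\cdot\epsilon}{p_1\cdot\ell}. \tag{5.2}
$$

The denominators $(a-\ell)^2$ and $x-z$ carry $+i0$, and the spinor notation is that of Appendix A.

The expression (5.2) vanishes for $\epsilon=\ell$, so we may set $\epsilon=\mathcal A$. The third term is then zero, and $2p_2\cdot\mathcal A=2\mathcal A^3$. After averaging over the helicity configurations, the first term equals $-\tfrac12$ times the second. Hence

$$
S=\frac{\mathcal A^3}{x\,(x-z+i0)} . \tag{5.3}
$$

For $x\gg z$, the factor $-gS$ reproduces the variation $2g\mathcal A^3(\partial_x+1/2x)\,x^{-1}$ found from (4.3). This checks both calculations. The end-point region simply replaces $1/x^2$ in (5.1) by $1/[x(x-z+i0)]$, and likewise at $x\to1$.

Write $G_L=\int d^3\ell\,G_L(\ell)$. For any three-parton wave function, the longitudinal absorption amplitude is then

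$$
M^{(8)}_{J,L}=2\,\mathcal C\int d^3\ell\;G_L(\ell)\left\{\bar K_L+\phi'(0)\langle y^{-1}\rangle\Big[\ln\frac1z-i\pi\Big]\right\}, \tag{5.4}
$$

with the finite constant

$$
\bar K_L=\lim_{\delta\to0}\left[\int_\delta^{1-\delta}\!dx\int_0^1\!dy\,\phi(x)\phi(y)K_L-\phi'(0)\langle y^{-1}\rangle\ln\frac1\delta\right]. \tag{5.5}
$$

For the asymptotic distribution amplitude, Appendix B gives $\bar K_L=-\tfrac92(1+\rho)(\pi^2-8)$.

It remains to consider the corner where $x$ and $y$ are both of order $\omega/m$. There $K_L$ is homogeneous of degree $-3$, so its contribution is power-suppressed. But $K_T$ has degree $-4$, and the corner contributes at leading power.

In this corner the heavy pair annihilates into $d\bar d$ through one gluon, and the $u\bar u$ pair is soft. The constituent gluon can create that pair by itself. This *conversion graph* is one order lower in $\alpha_s$ than the absorption graphs.

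This also explains the singularity met in [4, 5]. The singular propagator there carries the momentum $z(p_1+p_2)-k_1$, which vanishes at $x=y=z$. It belongs to a gluon added to the conversion graph. The conversion graph itself is missing from that calculation, because it is disconnected when the constituent gluon has a fixed momentum.

## 6 Power counting in $v$

We now take $\Lambda_{\rm QCD}\ll mv^2$ and set $v=C_F\alpha_s/2$. Differences between the scales of the couplings are of higher order. The singlet and octet Hamiltonians are [12]

$$
h_s=-\frac{\nabla^2}m-\frac{2v}r,\qquad h_o=-\frac{\nabla^2}m+\frac{2\rho v}r . \tag{6.1}
$$

The $nP$ state ($n\ge2$) has energy $E=-mv^2/n^2$.

The pair emits a gluon through the dipole coupling $g\,\mathbf r\cdot\mathbf E$ and then propagates to the origin as an octet. This gives the factor $[(\omega+h_o-E)^{-1}r^i\psi](0)$. For free quarks the factor equals $2\partial_i\psi(0)/(m\omega^2)$. For $\psi=R(r)\hat r^j$, the $S$-wave part of $r^i\psi$ is $\delta^{ij}rR/3$. The ratio of the bound to the free result is therefore

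$$
F(s)=\frac{m\omega^2}{6R'(0)}\,\big[(\omega+h_o-E)^{-1}\,rR\big](0),\qquad s=\frac\omega m . \tag{6.2}
$$

The emission amplitude is the free one, $-2gT^A\,\boldsymbol\epsilon^*\cdot\mathbf q/(m\omega)$, multiplied by $F$. Similar functions describe soft-photon emission from positronium [15].

The dipole approximation holds for all $\omega\ll m$, because the resolvent confines $r$ to $r\lesssim(m\omega)^{-1/2}\ll1/\omega$. Magnetic transitions are smaller by a factor $\omega/m$.

Appendix B gives $F$ as a one-dimensional integral. It is a function of $s/v^2$, lies between 0 and 1, and for $s\gg v^2$ behaves as

$$
F=1-C_1\frac v{\sqrt s}+C_2\frac{v^2}s+O\Big(\frac{v^3}{s^{3/2}}\Big), \tag{6.3}
$$

$$
C_1=2+\tfrac83\rho,\qquad C_2=2+(3+4\ln2)\,\rho+\tfrac23(1+8\ln2)\,\rho^2 . \tag{6.4}
$$

For $N_c=3$ these coefficients are $C_1=7/3$ and $C_2=\frac{229}{96}+\frac7{12}\ln2\simeq2.790$. They do not depend on $n$.

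We separate octet from singlet contributions by a cut $\omega<ms_0$, with $v^2\ll s_0\ll1$. Then

$$
\int_0^{s_0}ds\,F=s_0-2C_1v\sqrt{s_0}+v^2\Big[C_2\ln\frac{s_0}{v^2}+L_n\Big]+O\Big(\frac{v^3}{\sqrt{s_0}}\Big), \tag{6.5}
$$

where the constant $L_n$ is given in (B.4). The first two terms are polynomial in $\alpha_s$. They complete the tree-level and one-loop singlet convolutions, and we count them there. The binding energy first appears in the third term.

**Transverse spin.** For $x,y\ll1$, the gluon $k_1$ has energy $\omega=m(x+y)$. The singlet kernel becomes $1/(xys)$ with $s=x+y$. This is the conversion graph evaluated with free heavy quarks, so binding multiplies it by $F(s)$.

We have $dx\,dy\to s\,ds$, and there are two equivalent corners. The region below the cut thus contributes $2\phi'(0)^2\int_0^{s_0}ds\,F$ to $I_T$. The octet term is

$$
\boxed{\;\delta I_T=2\,\phi'(0)^2\,v^2\Big[C_2\ln\frac{s_0}{v^2}+L_n\Big]\;} \tag{6.6}
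$$

The kernel of $I_L$ has no $1/s$ pole, so its corner region is of order $v^4$.

Above the cut, (6.3) shows that the two-loop singlet kernel contains the term $C_2v^2/[xy(x+y)^2]$. Its convolution is proportional to $-\ln s_0$ and diverges if the cut is removed. The singlet formula alone therefore fails at two loops, and (6.6) cancels the divergence.

**Absorption.** We insert the emission amplitude in (4.7). Let $\theta$ be the polar angle of the gluon. After an azimuthal average, the polarization sum $\sum\mathcal A^i\epsilon^{*j}$ equals $(1-\cos\theta)/2$ for each transverse direction and $1+\cos\theta$ for the 3-direction. The phase space is $d^3\ell/[(2\pi)^3\,2\omega]$ and the colour factor is $C_F$. We obtain

$$
\frac{G_L}{P_L}=2\,\frac{G_T}{P_T}=-\frac{2\alpha_sC_F}\pi\int_0^{s_0}ds\,F(s). \tag{6.7}
$$

By (6.5), the octet part of these ratios is of order $\alpha_sv^2\ln v$. If the eikonal term in (4.2) had survived, the integrand would contain a further factor $1/s$ and there would be no suppression by $v$. This is what happens in $B\to\chi_{cJ}K$ [7].

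The end points do not change the counting. Put $\lambda=v^2$.

- A region with one soft quark has weight $\int dx\,\phi\sim\lambda^2$. Its kernel is of order $\lambda^{-2}$, with one factor $\lambda^{-1}$ for the soft quark and one for the soft gluon.
- The corner $x,y\sim\lambda$ has weight $\lambda^4$. Its kernel is at most of order $\lambda^{-4}$, with $\lambda^{-3}$ for creating the soft pair and $\lambda^{-1}$ for the added gluon.
- The corners with $x,\bar y\sim\lambda$ or $\bar x,y\sim\lambda$ are less singular.

The first two degrees are those displayed by (4.6). All absorption graphs are therefore of relative order $\alpha_sv^2$, up to logarithms. For transverse spin they are a correction to (6.6).

**Longitudinal spin.** Here absorption is the leading effect, and we can evaluate it completely. In the full loop integral the gluon is virtual. Away from the end points, terms proportional to $\ell^2$ remove its pole and leave scaleless integrals.

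At the end points such terms must be kept. The field $E^3$ corresponds to $\epsilon=zp_1-wp_2$, for which the first term of (5.2) equals $-w/(a-\ell)^2$. Using $(a-\ell)^2=\ell^2-xw$, we find

$$
\frac S{\ell^2}=\frac z{\ell^2\,x(x-z)}-\frac1{x\,(a-\ell)^2}. \tag{6.8}
$$

This multiplies $f(\ell^0)=F(\ell^0/m)/(\ell^0)^2$. The singularities of $f$ and of $1/(x-z)$ lie in the upper half of the $\ell^0$ plane, so we close the contour below.

The first term of (6.8) gives the real gluon of (5.4), with $z=s(1+\cos\theta)/2$. Averaging with the weight $1+\cos\theta$ turns $\ln(1/z)$ into $\ln(1/s)+\tfrac12$. In the present units, the measure multiplying this logarithm is $2\pi\phi'(0)\,\omega^2f(\omega)\,d\omega$.

The second term describes a soft quark $a$ and a soft antiquark of momentum $\mathbf k$. Its residue is

$$
-\phi'(0)\int dx\int\frac{d^3k}{2|\mathbf k|}\,f\Big(|\mathbf k|+\frac x2\Big)=-2\pi\phi'(0)\int d\omega\,\omega^2f(\omega). \tag{6.9}
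$$

It therefore adds $-1$ to the logarithm. Combining (5.4), (6.7) and (6.9) gives

$$
\boxed{\;\delta I_L=-\frac{4\alpha_sC_F}\pi\int_0^{s_0}ds\,F(s)\left\{\bar K_L+\phi'(0)\langle y^{-1}\rangle\Big[\ln\frac1s-\frac12-i\pi\Big]\right\}\;} \tag{6.10}
$$

As in (6.5), the terms generated by $1-C_1v/\sqrt s$ belong to the singlet coefficients. The term $C_2v^2/s$ produces the leading logarithms.

For $N_c=3$ and the asymptotic distribution amplitude, with $\mathcal L=\ln(1/v^2)$, these are

$$
\frac{\delta I_T}{I_T}\simeq1.005\,\alpha_s^2\,\mathcal L,\qquad
{\rm Re}\,\frac{\delta I_L}{I_L}\simeq-1.13\,\alpha_s^3\,\mathcal L^2,\qquad
{\rm Im}\,\frac{\delta I_L}{I_L}\simeq2\pi\times1.13\,\alpha_s^3\,\mathcal L . \tag{6.11}
$$

The coefficients in (6.11) do not depend on the cut or on $n$. We have not calculated the radiative and relativistic corrections to the singlet term, which a full prediction at these orders would need.

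Since the transverse term dominates, (3.4) implies

$$
M_0^{(8)}=-\sqrt2\,M_2^{(8)} \tag{6.12}
$$

at leading order. The combination $M_0+\sqrt2M_2$ is purely longitudinal, and its leading octet contribution is (6.10). In the normalization of [5], (6.12) reads $|a_0^{(8)}/a_2^{(8)}|=\sqrt{10}\simeq3.16$. Table 1 of that paper gives the nearby value $3.04$.

## 7 Decays into kaons and comments on charmonium

All kernels are invariant under $(x,y)\to(\bar x,\bar y)$. The results therefore extend to $K^+K^-$, where $\phi$ is not symmetric. Besides replacing $f_\pi$ by $f_K$, one substitutes

$$
2\phi'(0)^2\to\phi'(0)^2+\phi'(1)^2,\qquad
\phi'(0)\langle y^{-1}\rangle\to\tfrac12\big[\phi'(0)\langle y^{-1}\rangle-\phi'(1)\langle\bar y^{-1}\rangle\big]. \tag{7.1}
$$

The $\pi^0\pi^0$ width is half the $\pi^+\pi^-$ width, by isospin.

Charmonium is not Coulombic, but one property of the conversion graph holds for general potentials. Suppose that the singlet potential $V_s$ is non-decreasing, that $R$ has no node, and that the octet potential satisfies $V_o\ge E+\Delta$ with $\Delta\ge0$. Then

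$$
0<F<\frac{\omega^2}{(\omega+\Delta)^2}\le1 . \tag{7.2}
$$

To see this, put $Y=R/r$ with $Y>0$. The radial equation is $(r^4Y')'=mr^4(V_s-E)Y$. The function $r^4Y'$ vanishes at zero and at infinity, and its derivative changes sign once, from negative to positive. Hence $Y'<0$ and $0<R<R'(0)\,r$.

The octet Green function is positive. It is bounded by $me^{-\kappa r}/(4\pi r)$, where $\kappa^2=m(\omega+\Delta)$. Inserting both bounds in (6.2) gives $0<F<m^2\omega^2/\kappa^4$, which is (7.2).

Under these assumptions, propagation of the octet pair lowers the contribution of the corner below its point-like value. This is consistent with the positive logarithm in (6.6), which accompanies a larger negative term in (6.5).

The conversion graph thus cannot supply the enhancement fitted in [5], where the octet amplitudes are $1.4$ and $2.0$ times the singlet ones. Our calculation does not exclude a large effect from non-perturbative end-point regions.

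## 8 Summary

We have summed the graphs in which the constituent gluon of $\chi_{QJ}$ is absorbed by the hard process or by the light quarks. Their eikonal poles cancel. At leading power they leave the two gauge-invariant kernels (4.5) and (4.6), which multiply operators of the same dimension as the singlet one.

For weakly coupled quarkonium, the function $F$ determines the octet contribution without a free parameter. The transverse amplitude receives the conversion term (6.6), of relative order $v^2\ln v$, which cancels a two-loop divergence of the singlet formula. The longitudinal amplitude receives the complex term (6.10), of relative order $\alpha_sv^2\ln^2v$. In this regime the velocity counting of inclusive $P$-wave decays does not carry over to $\chi_{QJ}\to\pi\pi$.

## Appendix A: Calculation of the colour-octet kernels

We set $M=1$ and write $\not p=|p\rangle[p|+|p]\langle p|$. The spinors of $p_1$ and $p_2$ are normalized by $\langle12\rangle=[21]=1$. In one helicity configuration the light currents are $J_1^\mu=[a|\gamma^\mu|c\rangle$ and $J_2^\mu=[d|\gamma^\mu|b\rangle$.

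The heavy current $e^\mu$ has spatial part $\chi^\dagger\boldsymbol\sigma T^A\psi$. We expand it in vectors $(r,r')$ defined by $\not e=|r]\langle r'|+|r'\rangle[r|$. The longitudinal polarization is $p_1-p_2=(1,1)-(2,2)$. The transverse ones are $e_+=(1,2)$ and $e_-=(2,1)$, with spatial product $\mathbf e_+\cdot\mathbf e_-=\tfrac12$.

The amplitude for $Q\bar Q_8\to u\bar u\,d\bar d$ is $-g^4$ times

$$
\big(T^AT^B\,U_1+T^BT^A\,U_2+[T^A,T^B]\,W\big)_{ac}\,T^B_{db}+T^B_{ac}\,\big(T^AT^B\,D_1+T^BT^A\,D_2\big)_{db}. \tag{A.1}
$$

The four graphs with a light-quark propagator give

$$
U_1=-\frac{2[ar]\,\langle r'|b+c|d]\,\langle bc\rangle}{(b+c+d)^2\,k_2^2},\qquad
U_2=\frac{2[ad]\,\langle b|a+d|r]\,\langle r'c\rangle}{(a+b+d)^2\,k_2^2},
$$

$$
D_1=-\frac{2[dr]\,\langle r'|b+c|a]\,\langle cb\rangle}{(a+b+c)^2\,k_1^2},\qquad
D_2=\frac{2[da]\,\langle c|a+d|r]\,\langle r'b\rangle}{(a+c+d)^2\,k_1^2}. \tag{A.2}
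$$

The three-gluon graph contributes $V/(k_1^2k_2^2)$ to $W$, where

$$
V=(J_1\cdot J_2)\;e\cdot(k_1-k_2)+2(k_2\cdot J_1)(e\cdot J_2)-2(k_1\cdot J_2)(e\cdot J_1). \tag{A.3}
$$

The two graphs with a heavy-quark propagator have the denominator $-k_1\cdot k_2$. Their traces with the spin projector $(\not p+m)\not e/(4m)$ equal $\pm V/2$, so they combine into the same colour commutator. Thus

$$
W=\frac V{k_1^2k_2^2}\left(1-\frac1{2k_1\cdot k_2}\right). \tag{A.4}
$$

Two Ward identities check the signs. First, $U_1+D_2+V/(k_1^2k_2^2)$ vanishes for $e=p_1+p_2$. Second, the bracket in (A.4) vanishes for two real gluons.

Now insert the gluon's colour matrix $T^{A'}$ in the $\pi^+$ projector and take the colour trace. This turns (A.1) into $\delta^{AA'}B/4$, with

$$
B=N_c\,(U_1+D_2+W)-\frac1{N_c}\,(U_1+U_2+D_1+D_2). \tag{A.5}
$$

In the same normalization, the singlet amplitude is $4g^4C_F$ times the kernels of (3.3), multiplied by $P_{T,L}$. The octet kernels are therefore given by $-\delta B/(16C_F)$, averaged over the two helicity configurations.

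Decompose $g\mathcal A=2g\mathcal A^3p_1+\tau e_++\tilde\tau e_-$. The first term changes $x$ by $2g\mathcal A^3$. The transverse terms act as

$$
|a\rangle=\sqrt x\,\Big(|1\rangle+\frac\tau x|2\rangle\Big),\qquad
|b\rangle=\sqrt{\bar x}\,\Big(|1\rangle-\frac\tau{\bar x}|2\rangle\Big), \tag{A.6}
$$

and in the same way, with $\tilde\tau$, on the square spinors. They leave the denominators unchanged at first order.

After removing the common factor $\sqrt{x\bar xy\bar y}$, we obtain the following values. Angular momentum conservation along the 3-axis excludes other combinations.

| | $e=p_1-p_2$, unshifted | $e=e_+$, coefficient of $\tilde\tau$ | $e=e_-$, coefficient of $\tau$ |
|---|---|---|---|
| $U_1$ | $-2/(\bar x\bar y)$ | $-2/(x\bar x\bar y)$ | $2/(\bar x^2\bar y)$ |
| $U_2$ | $-2/(\bar x\bar y)$ | $0$ | $2/(\bar x^2\bar y^2)$ |
| $D_1$ | $2/(xy)$ | $2/(x^2y^2)$ | $0$ |
| $D_2$ | $2/(xy)$ | $2/(x^2y)$ | $-2/(x\bar xy)$ |
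| $V$ | $2(x-y)$ | $-2\bar x/x$ | $-2x/\bar x$ |

For the first column, use $(1-2y)N-(x-y)=2y\bar y(1-2x)$. This gives

$$
B_L=\frac4{x\bar x}\left[N_c\,\frac{1-2x}N-\frac1{N_c}\,\frac{1-x-y}{y\bar y}\right]. \tag{A.7}
$$

The derivative with respect to $x$ also acts on the factor $\sqrt{x\bar x}$. Hence $K_L=-[\partial_x+(1-2x)/(2x\bar x)]\,B_L/(8C_F)$, which is (4.5).

For the second column, use $\bar x-yN=\bar y(1-2x+N)$. This gives

$$
B_+=2N_c\,\frac{1-2x+N}{x^2\bar x\,y\,N}-\frac2{N_c}\left[\frac{1+y}{x^2y^2}-\frac1{x\bar x\bar y}\right]. \tag{A.8}
$$

The third column gives $B_-(x,y)=B_+(\bar x,\bar y)$. Parity interchanges $B_+$ and $B_-$, so the helicity average is $(\mathbf e_\perp\cdot g\boldsymbol{\mathcal A}_\perp)(B_++B_-)$. Thus $K_T=-(B_++B_-)/(16C_F)$, which is (4.6).

## Appendix B: Integrals

**The constant $\bar K_L$.** For $\phi=6x\bar x$, put $\xi=1-2x$ and define

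$$
j=\int_0^1dy\,\frac{y\bar y}N=\frac1{2\xi^2}-\frac{1-\xi^2}{2\xi^3}\,{\rm artanh}\,\xi,\qquad
h=\xi\Big[(1+\rho)\,j-\frac\rho2\Big].
$$

Since $h=\pm\tfrac12$ at $\xi=\pm1$, the cut-off integral in (5.5) is

$$
36\left[1+\int_{-1+2\delta}^{1-2\delta}\frac{\xi h\,d\xi}{1-\xi^2}\right]
=18\ln\frac1\delta+18(1+\rho)\int_{-1}^1d\xi\,\Big(1-\frac{{\rm artanh}\,\xi}\xi\Big)
$$

for $\delta\to0$. The last integral equals $2-\pi^2/4$, which gives the value quoted after (5.5).

**The function $F$.** Define $\gamma=mv/n$, $\kappa^2=m\omega+\gamma^2$ and $\beta=\gamma/\kappa=(1+n^2s/v^2)^{-1/2}$. The repulsive Coulomb Green function with one argument at the origin is [16]

$$
\langle\mathbf 0|(\omega+h_o-E)^{-1}|\mathbf r\rangle=\frac{m\kappa}{4\pi}\int_1^\infty dt\;e^{-\kappa rt}\,\zeta^{\rho n\beta},\qquad \zeta=\frac{t-1}{t+1}. \tag{B.1}
$$

The hydrogenic wave function has the Laplace transform

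$$
\int_0^\infty dr\,r^2R\,e^{-pr}=6R'(0)\,\frac{(p-\gamma)^{n-2}}{(p+\gamma)^{n+2}} .
$$

Differentiating with respect to $p$ and inserting in (6.2), we find

$$
F=-(1-\beta^2)^2\int_1^\infty dt\;\zeta^{\rho n\beta}\,\Phi'(t),\qquad
\Phi(t)=\frac{(t-\beta)^{n-2}}{(t+\beta)^{n+2}}. \tag{B.2}
$$

Integration by parts expresses $F$ as an average of $(1-\beta^2)^2\Phi$ over the probability measure $d(\zeta^{\rho n\beta})$. Since $0<\Phi\le(1+\beta)^{-4}$, it follows that $0<F\le[(1-\beta)/(1+\beta)]^2$.

For $\rho=0$, (B.2) gives $F=[(1-\beta)/(1+\beta)]^n=1-2n\beta+2n^2\beta^2+\dots$. To obtain the terms with $\rho$, expand $\zeta^{\rho n\beta}-1$ and use $-\Phi'=4t^{-5}-10n\beta\,t^{-6}+\dots$, together with

$$
\int_1^\infty\frac{\ln\zeta}{t^5}\,dt=-\frac23,\qquad
\int_1^\infty\frac{\ln\zeta}{t^6}\,dt=-\frac{3+4\ln2}{10},\qquad
\int_1^\infty\frac{\ln^2\zeta}{t^5}\,dt=\frac{1+8\ln2}3 . \tag{B.3}
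$$

Since $n\beta=v/\sqrt s+O(v^3/s^{3/2})$, this yields (6.3) and (6.4).

Finally, $ds=-2v^2\,d\beta/(n^2\beta^3)$. Subtracting the first three terms of the expansion and integrating them separately gives (6.5), with

$$
L_n=2C_2\ln n+\frac{2C_1}n+\frac2{n^2}\int_0^1\frac{d\beta}{\beta^3}\,\big[F-1+C_1n\beta-C_2n^2\beta^2\big]. \tag{B.4}
$$

The integral converges. For the lowest $P$ state at large $N_c$, its integrand is $-4(3+2\beta)/(1+\beta)^2$ and $L_2=1$.
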